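# GAUSSIAN KINEMATIC FORMULAE, RICE'S FORMULA AND LAGRANGE MULTIPLIERS

Claude

*Autonomous unpublished manuscript*

The Gaussian kinematic formula of Taylor and Adler gives the mean Lipschitz–Killing curvatures of the excursion sets of a vector valued Gaussian process on a stratified manifold. We prove it, for all the curvatures and for general $C^2$ processes, by a single direct calculation.

The curvatures are written as coefficients of a mean characteristic polynomial, to which Lagrange multipliers and Rice's formula are applied. The proof needs no Morse theory, no spherical kinematic formula and no Poincaré limit.

## 1. Introduction

Let $y=(y_1,\dots,y_k)$ be a process whose components are independent copies of a smooth, centered Gaussian process of variance one. Given stratified manifolds $M$ in the parameter space and $D$ in $\mathbb R^k$, the *excursion set* is

$$A=M\cap y^{-1}(D).$$

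Taylor and Adler [14] discovered that its Lipschitz–Killing curvatures satisfy

$$\mathbb E\{\mathcal L_i(A)\}=\sum_{j=0}^{\dim M-i}\begin{bmatrix}i+j\\ j\end{bmatrix}(2\pi)^{-j/2}\mathcal L_{i+j}(M)\,\mathcal M_j^\gamma(D),\tag{1.1}$$

where the $\mathcal M^\gamma_j$ are Gaussian Minkowski functionals. The purpose of this paper is to give a short and complete proof of (1.1).

### 1.1. What is simpler here?

The case $i=0$ was obtained by counting critical points, in [13] for real valued processes and in [12] for vector valued ones and smooth domains $D$.

The proof of the full formula has two stages. The first, in [14], treats the canonical process on a sphere. It uses an approximation by random rotations, the spherical kinematic formula, curvature calculations on warped products and Poincaré's limit. The second stage passes to general processes. It rests on stratified Morse theory and draws on Chapters 8–13 and 15 of [1]. Fu [5] has recast the first stage in the language of valuations, for sets of positive reach. His argument retains the kinematic formula and the limit, and does not treat the second stage.

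Here there is only one stage. We take the expectation of the integral that defines $\mathcal L_i(A)$, for all $i$ at once. The coefficients in (1.1) come from one beta integral. Since no critical points are counted, we also dispense with two hypotheses of [14]: nondegeneracy of the second derivatives of $y$, and a logarithmic modulus of continuity for them.

### 1.2. Debts to earlier work

The closest calculation is that of Taylor [12] for the Euler characteristic. The link between Gaussian Hessians and the curvature tensor comes from [13]; see also [9]. Gaussian representations of intrinsic volumes go back to Sudakov, Chevet and Tsirelson, and are surveyed in [15].

Rice's formula has been applied directly to curvature integrals by Bürgisser [3] and Letendre [7] for zero sets, and by Pistolato and Stecconi [10] in dimension three. Its derivation from the coarea formula is standard [2, 7, 11]. The identity (7.3) is the one used by Marcus, Spielman and Srivastava [8], and Lemma 6.1 uses Ekeland's penalization argument [4]. What we add is the combination of these tools in Lemmas 6.2 and 7.1.

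### 1.3. Why tubes appear

The curvatures of $A$ are read off from the mean characteristic polynomial, in a variable $s$, of the Hessian on $A$ of an independent copy $z$ of $y_1$. Lagrange's method removes the constraint $y\in D$ by replacing $z$ with $z-\langle\lambda,y\rangle$. In law this is just a multiple of $z$, which accounts for the curvatures of $M$ in (1.1).

All the remaining averages act on the polynomial as differential operators in $s$. Their product is the Gaussian density of the tube around $D$, evaluated at the "radius" $|\lambda|\,d/ds$.

### 1.4. The class of sets

By a *stratified manifold* we mean a closed subset of an ambient manifold, with a locally finite partition into $C^2$ submanifolds (the strata) satisfying Whitney's conditions [6]. Only condition (a) is used: if points of one stratum converge to a point $t$ of a stratum $X$, any limit of their tangent spaces contains $T_tX$.

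The *support cone* $K_tM$ consists of the vectors $v$ for which, in a chart, $\operatorname{dist}(t+\varepsilon v,M)=o(\varepsilon)$ as $\varepsilon\downarrow0$. It contains $T_tX$. For sets that are locally $C^1$ images of cones, it is also the set of initial velocities of $C^1$ curves in $M$. The *normal cone* is

$$N_tM=\{\nu:\langle\nu,v\rangle\le0\text{ for all }v\in K_tM\}\subset T_tX^\perp .$$

As in [14], we assume that $M$ and $D$ are *locally convex*, meaning that their support cones are convex. As in [1], $M$ is compact and $y$ is defined on an ambient $C^3$ manifold $\widetilde M$, for example an open subset of $\mathbb R^N$. The set $D$ may be unbounded. No tameness is required.

### 1.5. Outline

Sections 2 and 3 define the terms of (1.1), and Section 4 states the theorem. Section 5 contains the probabilistic tools and Section 6 the geometry. The calculation is in Section 7, and Section 8 records some by-products.

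## 2. Lipschitz–Killing curvatures

Throughout, $z$ is a copy of $y_1$ independent of $y$. All geometric quantities on $\widetilde M$ refer to the *induced metric*

$$g(v,w)=\mathbb E\{dz(v)\,dz(w)\},\tag{2.1}$$

which is assumed positive definite. We write $dt$ or $dx$ for Riemannian volume on the manifold of integration. Symmetric forms are identified with self-adjoint maps, and $P|_V$ is the restriction of the form $P$ to a subspace $V$.

Let $X$ be a $C^2$ submanifold and $\nu\in T_tX^\perp$. The second fundamental form is $S^X_\nu(v,v)=-\langle\nu,\sigma''(0)\rangle$, where $\sigma$ is a curve in $X$ with initial velocity $v$ and $\sigma''$ is its covariant acceleration. With this sign, the unit sphere with its outward normal has $S=I$.

For a function $f$, let $\nabla_Xf$ and $\nu_f$ be the parts of $\nabla f(t)$ tangent and normal to $X$. The Hessian $\nabla_X^2f$ of $f|_X$ satisfies

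$$-\nabla^2_Xf=S^X_{\nu_f}-\nabla^2f|_{T_tX}.\tag{2.2}$$

Products of forms under a trace are taken in the commutative algebra of double forms on $T_tX$. Thus $\operatorname{Tr}(P^l)/l!=e_l(P)$, the $l$th elementary symmetric function of the eigenvalues of $P$. Let $R$ be the curvature tensor of $g$, signed so that $-R(v,w;v,w)$ is the sectional curvature for orthonormal $v,w$. Then

$$\mathcal L_i(M)=\sum_X(2\pi)^{-(d-i)/2}\int_X\mathbb E\Big\{\mathbb 1_{N_tM}(\nu)\sum_{m=0}^{\lfloor (d-i)/2\rfloor}\frac{\operatorname{Tr}\big((-R)^m(S^X_\nu)^{d-i-2m}\big)}{m!\,(d-i-2m)!}\Big\}\,dt.\tag{2.3}$$

Here $X$ runs over the strata of dimension $d\ge i$, and $\nu$ is standard Gaussian in $T_tX^\perp$. This is definition (2.2) of [14]: passing to polar coordinates in $\nu$ produces the spherical integrals and the constants $C(\cdot,\cdot)$ displayed there.

For a symmetric form $P$ with eigenvalues $\kappa_1,\dots,\kappa_d$, put $\Lambda(P)=\prod_l(1+|\kappa_l|)$. Let $\eta$ be uniform on the unit sphere of $T_tX^\perp$, with $\eta=0$ if $X$ is open. We assume that

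$$\sum_X\int_X\mathbb E\{\mathbb 1_{N_tM}(\eta)\,\Lambda(S^X_\eta)\}\,dt<\infty .\tag{2.4}$$

This is the usual requirement that the curvatures be finite. Indeed,

$$\Lambda(P)\le2^{d/2}\,|\det(I+\sqrt{-1}\,P)|\le2^{d/2}\sum_l|e_l(P)|,\tag{2.5}$$

so (2.4) holds as soon as the terms with $m=0$ in (2.3) are absolutely integrable.

## 3. Gaussian Minkowski functionals

Let $\gamma$ be standard Gaussian measure on $\mathbb R^k$ and $\varphi$ its density. Take a point $x$ in a stratum $Y$ of $D$ of codimension $c\ge1$. Let $U_x$ be the set of unit vectors in $N_xD$, and $du$ surface measure on the unit sphere of $T_xY^\perp$. In the coordinates $(x,u,\rho)\mapsto x+\rho u$, Gaussian measure near $Y$ has density

$$\theta_{x,u}(\rho)=\rho^{c-1}\det(I+\rho S^Y_u)\,\varphi(x+\rho u).\tag{3.1}$$

The Gaussian Minkowski functionals are $\mathcal M_0^\gamma(D)=\gamma(D)$ and

$$\mathcal M_j^\gamma(D)=\sum_{Y:\,c\ge1}\int_Y\int_{U_x}\theta_{x,u}^{(j-1)}(0)\,du\,dx,\qquad j\ge1.\tag{3.2}$$

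Integrating the Taylor series of (3.1) in $\rho$ shows that these are the coefficients of $\rho^j/j!$ in the Gaussian tube formula. By Leibniz's rule,

$$\theta_{x,u}^{(j-1)}(0)=\varphi(x)\sum_{m=c-1}^{j-1}\binom{j-1}{m}m!\;e_{m+1-c}(S^Y_u)\,H_{j-1-m}(-\langle x,u\rangle),\tag{3.3}$$

where the $H_n$ are the Hermite polynomials. So (3.2) is the explicit definition (6.3) of [14], written with outward normals.

We assume that

$$\sum_{Y:\,c\ge1}\int_Y\int_{U_x}(1+|\langle x,u\rangle|)^{\dim M}\Lambda(S^Y_u)\,\varphi(x)\,du\,dx<\infty.\tag{3.4}$$

By (2.5), this holds whenever the terms of (3.3) are absolutely integrable for every $j$, that is, whenever the integrals in that definition exist.

## 4. The main result

Write $\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$. The flag coefficients have their usual normalization [12],

$$\begin{bmatrix}i+j\\ j\end{bmatrix}=\binom{i+j}{j}\frac{\omega_{i+j}}{\omega_i\,\omega_j}.$$

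**Theorem 4.1.** *Let $y_1,\dots,y_k$ be independent, identically distributed, centered Gaussian processes on $\widetilde M$, with variance one, almost surely $C^2$ paths and positive definite induced metric. Let $M\subset\widetilde M$ and $D\subset\mathbb R^k$ be locally convex stratified manifolds satisfying (2.4) and (3.4), with $M$ compact. Then, for $0\le i\le\dim M$, the variable $\mathcal L_i(M\cap y^{-1}(D))$ is almost surely defined, is integrable, and*

$$\mathbb E\{\mathcal L_i(M\cap y^{-1}(D))\}=\sum_{j=0}^{\dim M-i}\begin{bmatrix}i+j\\ j\end{bmatrix}(2\pi)^{-j/2}\mathcal L_{i+j}(M)\,\mathcal M_j^\gamma(D).\tag{4.1}$$

The following notation is fixed for the proof. We let $X$ be a stratum of $M$ of dimension $d$, and $Y$ a stratum of $D$ of codimension $c$, and we put $Z=X\cap y^{-1}(Y)$. For $t\in X$ and $x\in Y$, the restriction of $dy(t)$ to $T_tX$ splits into

$$B:T_tX\to T_xY^\perp\qquad\text{and}\qquad C:T_tX\to T_xY .$$

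We put $J=\sqrt{\det BB^*}$. At a point $t\in Z$, it is understood that $x=y(t)$.

## 5. Gaussian determinants, Rice's formula and the start of the proof

### 5.1. Curvatures as mean determinants

Almost sure convergence of Gaussian variables implies convergence in $L^2$. Hence $t\mapsto z(t)$ is a $C^2$ isometric immersion of $\widetilde M$ in $L^2(\mathbb P)$, with second fundamental form $\nabla^2z$. In particular, $\nabla^2z$ is uncorrelated with $\nabla z$, and the Gauss equation says that, as double forms,

$$\mathbb E\{(\nabla^2z)^2\}=-2R.\tag{5.1}$$

(Third derivatives cancel in the usual derivation of the Gauss equation, so by mollification it holds for $C^2$ immersions. If $g$ is only $C^1$, it identifies the distributional curvature with a continuous tensor.)

Differentiating $\mathbb E z^2=1$ gives $\mathbb E\{z\nabla z\}=0$ and $\mathbb E\{z\nabla^2z\}=-g$. Put $W_f=(\nabla^2f+fg)|_{T_tX}$. It follows that, at each $t\in X$,

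$$z(t),\quad\nabla_Xz,\quad\nu_z,\quad W_z\quad\text{are independent,}\tag{5.2}$$

and the first three are standard Gaussian. Also, (2.2) becomes

$$-\nabla_X^2f=f(t)I+S^X_{\nu_f}-W_f.\tag{5.3}$$

For $t\in X$, define the polynomial

$$p_{M,t}(s)=\mathbb E\{\mathbb 1_{N_tM}(\nu_z)\det(sI-\nabla_X^2z)\}.$$

**Lemma 5.1.** *With integrals taken coefficient by coefficient,*

$$\mathcal P_M(s):=\sum_i(2\pi)^{-i/2}\mathcal L_i(M)\,s^i=\sum_X(2\pi)^{-d/2}\int_Xp_{M,t}(s)\,dt.$$

**Proof.** Since double forms commute, the Gaussian moment formula and (5.1) give $\mathbb E\exp(-\nabla^2z)=\exp(-R)$. By (2.2) and the independence of $\nu_z$ and $\nabla^2z$,

$$\mathbb E\{\exp(-\nabla_X^2z)\mid\nu_z\}=\exp(S^X_{\nu_z}-R).$$

Take the trace of the part of degree $d-i$. On the left we obtain the conditional mean of the coefficient of $s^i$ in $\det(sI-\nabla^2_Xz)$. On the right we obtain the sum over $m$ in (2.3). □

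We shall apply this lemma to $A$ with $y$ held fixed, which is legitimate because $z$ is independent of $y$.

### 5.2. Transversality and Rice's formula

**Lemma 5.2.** *Almost surely, for all $X$ and $Y$, the map $B$ is onto at every point of $Z$.*

**Proof.** We may take $c\ge1$. The map $B$ fails to be onto at a point of $Z$ exactly when

$$\Phi(t,x,u)=\big(y(t)-x,\ d\langle u,y\rangle|_{T_tX}\big)$$

vanishes for some $t\in X$, $x\in Y$ and unit vector $u\perp T_xY$. In charts, $\Phi$ is a $C^1$ map from $\mathbb R^m$ to $\mathbb R^{m+1}$, where $m=d+k-1$. By (5.2), its values have locally uniformly bounded densities.

Bulinskaya's argument now applies. Divide a cube into $O(\varepsilon^{-m})$ cubes of side $\varepsilon$. If $\Phi$ has a zero and Lipschitz constant at most $L$, then $|\Phi|\le\sqrt m\,L\varepsilon$ at one of the centers. This has probability $O(\varepsilon)$. Let $\varepsilon\to0$ and then $L\to\infty$, and use countably many charts. □

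Thus $Z$ is empty if $c>d$. Otherwise it is a $C^2$ manifold of dimension $d-c$, with $T_tZ=\ker B$. These manifolds are the strata of $A$.

We need Rice's formula for weights that are only measurable, so we include a proof. Conditioning on $y(t)=x$ always refers to Gaussian regression.

**Lemma 5.3.** *If $1\le c\le d$ and $h=h(t,y)\ge0$ is measurable, then*

$$\mathbb E\int_Zh\,dt=\int_X\int_Y\mathbb E\{hJ\mid y(t)=x\}\,\varphi(x)\,dx\,dt.$$

**Proof.** By additivity, we may restrict $t$ to a neighborhood of a point $t_0$ on which $\beta(t)=\mathbb E\{z(t)z(t_0)\}$ is positive. Write $y=y^0+\beta\xi$, where $\xi=y(t_0)$ is standard Gaussian and independent of $y^0$. Fix $y^0$ and define

$$\Psi:X\times Y\to\mathbb R^k,\qquad\Psi(t,x)=\frac{x-y^0(t)}{\beta(t)}.$$

The fiber $\Psi^{-1}(\xi)$ is the graph of $y$ over $Z$, and on it

$$\beta\,d\Psi(v,w)=(w-Cv)-Bv.$$

The shear $(v,w)\mapsto(v,w-Cv)$ preserves volume and takes the tangent space of the fiber to $T_tZ\times\{0\}$. So, when the fibers carry the volume of $Z$, the Jacobian in the coarea formula is $\beta^{-k}J$. This gives

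$$\int_{\mathbb R^k}\varphi(\xi)\int_Zh\,dt\,d\xi=\int_X\int_Y(hJ)(t,y^0+\beta\Psi)\,\varphi(\Psi)\,\beta(t)^{-k}\,dx\,dt$$

for almost every $y^0$. Critical points of $\Psi$ play no role: on the right $J$ vanishes at them, and on the left Lemma 5.2 applies.

Now average over $y^0$. It remains to check that, for all $t$ and $x$ and all measurable $F\ge0$,

$$\mathbb E\{F(y^0+\beta\Psi(t,x))\,\varphi(\Psi(t,x))\}\,\beta(t)^{-k}=\mathbb E\{F(y)\mid y(t)=x\}\,\varphi(x).$$

Both sides are measures in $F$, so we may take $F$ bounded and continuous. Against a test function $\psi(x)$, both sides integrate to $\mathbb E\{\psi(y(t))F(y)\}$. Both are continuous in $x$, so they agree everywhere. □

## 6. The geometry of an excursion set

In this section $y$ is fixed, $t\in Z$, and $B$ is onto at $t$. We express $p_{A,t}$ in terms of $M$ and $D$.

### 6.1. Normal cones

**Lemma 6.1.** *We have $K_tA=\{v\in K_tM:dy(v)\in K_xD\}$, so that $K_tA$ is convex. For $\nu\perp T_tX$ and $\lambda\perp T_xY$,*

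$$\mathbb 1_{N_tA}\big(\nu+\nabla\langle\lambda,y\rangle\big)=\mathbb 1_{N_tM}(\nu)\,\mathbb 1_{N_xD}(\lambda).\tag{6.1}$$

**Proof.** The inclusion $\subset$ is clear. For the converse, work in a chart and put $F(t',x')=y(t')-x'$ on $M\times D$. At $\zeta=(t,x)$, the differential $dF$ maps $T_tX\times T_xY$ onto $\mathbb R^k$. By condition (a) and local finiteness, there is therefore a $\delta>0$ with the following property. At every point of $M\times D$ in a small closed ball about $\zeta$, the image under $dF$ of the unit ball tangent to the stratum contains the ball of radius $2\delta$.

Given $\zeta_0\in M\times D$ close to $\zeta$, let $\zeta_1$ minimize $|F|+\delta|\cdot-\zeta_0|$ over the part of $M\times D$ in the small ball. Then $\delta|\zeta_1-\zeta_0|\le|F(\zeta_0)|$, so $\zeta_1$ is interior to the ball. Moreover $F(\zeta_1)=0$, since otherwise moving along the stratum would lower the minimum.

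If $v\in K_tM$ and $dy(v)\in K_xD$, we can take $\zeta_0=\zeta+\varepsilon(v,dy(v))+o(\varepsilon)$, for which $F(\zeta_0)=o(\varepsilon)$. The first coordinate of $\zeta_1$ then lies in $A$ and equals $t+\varepsilon v+o(\varepsilon)$. Hence $v\in K_tA$.

The left side of (6.1) thus equals one exactly when

$$\langle\nu,v\rangle+\langle\lambda,dy(v)\rangle\le0\quad\text{whenever }v\in K_tM\text{ and }dy(v)\in K_xD.$$

This certainly holds if $\nu\in N_tM$ and $\lambda\in N_xD$. Conversely, suppose it holds. By convexity, $K_tM$ and $K_xD$ are invariant under translation by $T_tX$ and $T_xY$, respectively. Since $B$ is onto, any $v\in K_tM$ can be translated by a vector of $T_tX$ so that $dy(v)\in T_xY$, and this gives $\langle\nu,v\rangle\le0$. Likewise, for any $w\in K_xD$ there is a $v\in T_tX$ with $dy(v)-w\in T_xY$, and this gives $\langle\lambda,w\rangle\le0$. □

### 6.2. Lagrange multipliers

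For $\lambda\in T_xY^\perp$, put

$$f=z-\langle\lambda,y\rangle,\qquad P_\lambda=-\nabla_X^2f+C^*S^Y_\lambda C.\tag{6.2}$$

We write $\mathbb E_z$ for expectation over $z$ alone.

**Lemma 6.2.** *If $c\ge1$, then*

$$p_{A,t}(s)=\frac{J}{(2\pi)^{c/2}}\int_{N_xD}e^{-|B^*\lambda|^2/2}\;\mathbb E_z\big\{\mathbb 1_{N_tM}(\nu_f)\det\big((sI+P_\lambda)|_{\ker B}\big)\big\}\,d\lambda,$$

*where $\nu_f$ is the part of $\nabla f$ normal to $X$, and $d\lambda$ is Lebesgue measure on $T_xY^\perp$.*

**Proof.** Choose $\lambda$ so that $B^*\lambda$ is the projection of $\nabla_Xz$ on $(\ker B)^\perp$. Then $\nabla_Xf$ is tangent to $Z$, and the part of $\nabla z$ normal to $Z$ is $\nu_f+\nabla\langle\lambda,y\rangle$. By (6.1), the indicator in the definition of $p_{A,t}$ equals $\mathbb 1_{N_tM}(\nu_f)\mathbb 1_{N_xD}(\lambda)$.

For $v\in T_tZ$, take a curve $\sigma$ in $Z$ with initial velocity $v$ and initial acceleration normal to $Z$. This acceleration is orthogonal to $\nabla_Xf$, and $y\circ\sigma$ is a curve in $Y$ with initial velocity $Cv$. Therefore

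$$\nabla_Z^2z(v,v)=(f\circ\sigma)''(0)+\langle\lambda,(y\circ\sigma)''(0)\rangle=\nabla_X^2f(v,v)-S^Y_\lambda(Cv,Cv).$$

That is, $-\nabla^2_Zz=P_\lambda|_{\ker B}$.

Finally, $B^*\lambda$ is standard Gaussian in $(\ker B)^\perp$, so $\lambda$ has density $(2\pi)^{-c/2}Je^{-|B^*\lambda|^2/2}$. It is a function of $\nabla_Xz$, and hence is independent of $(\nu_z,\nabla_X^2z)$ by (5.2) and (5.3). For a given $\lambda$, the pair $(\nu_f,P_\lambda)$ depends on $z$ only through $(\nu_z,\nabla_X^2z)$. Conditioning on $\lambda$ completes the proof. □

## 7. The calculation and the end of the proof

Let $1\le c\le d$, and fix $t\in X$, $x\in Y$ and $\lambda=ru$, with $u\in U_x$ and $r>0$. Write

$$q=\sqrt{1+r^2},\qquad a=\langle x,u\rangle,\qquad\partial=d/ds.$$

Lemmas 5.3 and 6.2 lead us to the polynomial

$$Q(s)=\mathbb E\big\{J^2e^{-|B^*\lambda|^2/2}\,\mathbb 1_{N_tM}(\nu_f)\det\big((sI+P_\lambda)|_{\ker B}\big)\,\big|\,y(t)=x\big\}.$$

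A power series in $\partial$ acts on polynomials as a finite sum, so the following statement makes sense.

**Lemma 7.1.** *With $\theta_{x,u}$ the tube density (3.1),*

$$r^{c-1}\varphi(x)\,Q(s)=q^{-2}\,\partial\;\theta_{x,u}(r\partial)\,\big[p_{M,t}(s/q)\big].\tag{7.1}$$

**Proof.** Choose an orthonormal basis of $\mathbb R^k$ consisting of $u$, then $c-1$ further normals to $Y$, and then eigenvectors of $S^Y_u$, with eigenvalues $\kappa_{c+1},\dots,\kappa_k$. Let $b_1,\dots,b_k\in T_tX$ be the gradients along $X$ of the corresponding components of $y$. By (5.2), they are independent standard Gaussian vectors, independent of $(y(t),\nu_f,\nabla^2_Xf)$. In terms of them,

$$|B^*\lambda|^2=r^2|b_1|^2,\qquad B^*B=\sum_{l\le c}b_lb_l^*,\qquad C^*S^Y_\lambda C=r\sum_{l>c}\kappa_l\,b_lb_l^*.$$

We first average over the $b_l$. For any symmetric $P$, writing matrices in blocks along $\ker B$ and its complement shows that

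$$J^2\det(P|_{\ker B})=\text{the coefficient of }\tau^c\text{ in }\det(P+\tau B^*B).\tag{7.2}$$

The weight $e^{-r^2|b_1|^2/2}$ has the effect of replacing $b_1$ by $b_1/q$ and multiplying the expectation by $q^{-d}$. Also, $\det(P+\tau bb^*)=\det P+\tau\,b^*(\operatorname{adj}P)\,b$, and the trace of $\operatorname{adj}(sI+P)$ is $\partial\det(sI+P)$. So, for a standard Gaussian vector $b$,

$$\mathbb E\det(sI+P+\tau bb^*)=(1+\tau\partial)\det(sI+P).\tag{7.3}$$

Applying (7.3) to each $b_l$ in turn produces the operator

$$(1+\tau q^{-2}\partial)(1+\tau\partial)^{c-1}\prod_{l>c}(1+r\kappa_l\partial).$$

Taking the coefficient of $\tau^c$, we find

$$Q(s)=q^{-d-2}\,\partial^c\prod_{l>c}(1+r\kappa_l\partial)\;\mathbb E\{\mathbb 1_{N_tM}(\nu_f)\det(sI-\nabla_X^2f)\mid y(t)=x\}.\tag{7.4}$$

Next we remove the conditioning. Put

$$G(s)=\mathbb E\{\mathbb 1_{N_tM}(\nu_f)\det(sI+S^X_{\nu_f}-W_f)\}.$$

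The pair $(\nu_f,W_f)$ is independent of $(z(t),y(t))$. By (5.3), the expectation in (7.4) is therefore the mean of $G(s+f(t))$. Given $y(t)=x$, the variable $f(t)$ is $N(-ra,1)$, so this mean is $e^{-ra\partial+\partial^2/2}G(s)$.

Without the conditioning, $f(t)$ is $N(0,q^2)$, and the same expectation is $e^{q^2\partial^2/2}G(s)$. It also equals $q^dp_{M,t}(s/q)$, because $f$ has the law of $qz$ and $N_tM$ is a cone. Eliminating $G$, we see that the expectation in (7.4) is

$$e^{-ra\partial-r^2\partial^2/2}\,\big[q^dp_{M,t}(s/q)\big].$$

Since $\varphi(x+\rho u)=\varphi(x)e^{-\rho a-\rho^2/2}$, substituting this in (7.4) gives (7.1). □

One estimate is needed to justify changing the order of integration. Define $\overline Q$ like $Q$, with $\Lambda(P_\lambda|_{\ker B})$ in place of the determinant. Note that $\Lambda(P)$ bounds every coefficient of $\det(sI+P)$. The symbol $\lesssim$ hides constants that do not depend on $t$, $Y$, $x$, $u$ or $r$.

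**Lemma 7.2.** *We have*

$$r^{c-1}\overline Q\lesssim q^{-3}\,(1+|a|)^d\,\Lambda(S^Y_u)\;\mathbb E\{\mathbb 1_{N_tM}(\eta)\Lambda(S^X_\eta)\}.$$

**Proof.** Up to dimensional constants, $\Lambda(P)$ is the largest absolute value of a minor of $P$ in any orthonormal basis, counting the empty minor as one. The Laplace and Cauchy–Binet expansions therefore give, for forms $P,P'$ and a linear map $L$ defined on a space of dimension at most $d$,

$$\Lambda(P+P')\lesssim\Lambda(P)\Lambda(P'),\qquad\Lambda(L^*PL)\lesssim(1+\|L\|)^{2d}\Lambda(P).\tag{7.5}$$

Replacing $b_1$ by $b_1/q$ leaves $\ker B$ unchanged and divides $J^2$ by $q^2$. Since $\ker B$ has dimension $d-c$, it follows that

$$\overline Q\lesssim q^{-d-2}\,q^{d-c}\;\mathbb E\{J^2\,\mathbb 1_{N_tM}(\nu_f)\,\Lambda(P_\lambda/q)\mid y(t)=x\}.$$

Let $\eta$ be the direction of $\nu_f$. By (5.3), given $y(t)=x$,

$$\frac{P_\lambda}{q}=\frac{|\nu_f|}{q}S^X_\eta+\frac rq\,C^*S^Y_uC+\frac{z(t)-ra}{q}I-\frac{W_f}{q}.$$

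Hence $\Lambda(P_\lambda/q)\lesssim(1+|a|)^d\Lambda(S^Y_u)\Lambda(S^X_\eta)\,\Xi$, where $\Xi$ is a fixed polynomial in $|\nu_f|/q$, $\|C\|$, $|z(t)|$ and $\|W_f\|/q$. The variable $J^2\Xi$ is independent of $\eta$. Its mean is uniformly bounded, because $f/q$ has the law of $z$ and $M$ is compact. Finally, $r^{c-1}q^{-c-2}\le q^{-3}$. □

**Proof of Theorem 4.1.** We compute $\mathbb E\,\mathcal P_A(s)$ from Lemma 5.1, one stratum $Z$ at a time.

If $c=0$, then $A$ and $M$ coincide near each point of $Z$, so $p_{A,t}=p_{M,t}$ there. The coefficients of $p_{M,t}$ are integrable by (2.2), (2.4) and (7.5). The open strata of $D$ have total measure $\gamma(D)$, so these terms contribute $\gamma(D)\mathcal P_M(s)$.

If $1\le c\le d$, Lemmas 5.3 and 6.2 give, in polar coordinates,

$$\mathbb E\Big\{(2\pi)^{-(d-c)/2}\int_Zp_{A,t}(s)\,dt\Big\}=(2\pi)^{-d/2}\int_X\int_Y\int_{U_x}\int_0^\infty r^{c-1}\varphi(x)\,Q(s)\,dr\,du\,dx\,dt.$$

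To justify this, first carry out the same steps with $\Lambda$ in place of the determinant, so that $\overline Q$ replaces $Q$. By Lemma 7.2, (2.4) and (3.4), the result is finite even after summing over $X$ and $Y$. Thus the integrals defining $\mathcal L_i(A)$ converge almost surely, $\mathcal L_i(A)$ is integrable, and Fubini's theorem applies.

Now insert (7.1), and expand

$$\partial\,\theta_{x,u}(r\partial)=\sum_{j\ge1}\frac{\theta^{(j-1)}_{x,u}(0)}{(j-1)!}\,r^{j-1}\partial^j .$$

Only terms with $j\ge c$ are present, and $p_{M,t}$ has degree at most $d$. The right side of (7.1) therefore vanishes when $c>d$. In that case $Z$ is empty, so we may sum over all $Y$ with $c\ge1$.

The integrals over $(x,u)$ give $\mathcal M^\gamma_j(D)$ by (3.2), and those over $t$ give $\mathcal P_M$ by Lemma 5.1. Hence

$$\mathbb E\,\mathcal P_A(s)=\gamma(D)\mathcal P_M(s)+\sum_{j\ge1}\frac{\mathcal M_j^\gamma(D)}{(j-1)!}\int_0^\infty\frac{r^{j-1}}{q^2}\,\partial^j\big[\mathcal P_M(s/q)\big]\,dr.$$

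The coefficient of $s^i$ in the $j$th term of the sum is $(2\pi)^{-(i+j)/2}\mathcal L_{i+j}(M)\mathcal M_j^\gamma(D)$ multiplied by

$$\frac{(i+j)!}{i!\,(j-1)!}\int_0^\infty\frac{r^{j-1}\,dr}{(1+r^2)^{(i+j)/2+1}}=\frac{(i+j)!}{i!\,(j-1)!}\cdot\frac{\Gamma(\frac j2)\,\Gamma(\frac i2+1)}{2\,\Gamma(\frac{i+j}2+1)}=\begin{bmatrix}i+j\\ j\end{bmatrix}.$$

The coefficient of $s^i$ on the left is $(2\pi)^{-i/2}\mathbb E\{\mathcal L_i(A)\}$. This proves (4.1). □

## 8. Beyond the statement

### 8.1. Curvature measures

The calculation was pointwise in $t$ and $x$. For Borel sets $E\subset\widetilde M$ and $F\subset\mathbb R^k$, define $\mathcal L_i(M,E)$ and $\mathcal M_j^\gamma(D,F)$ by restricting the integrals in (2.3) and (3.2) to $E$ and $F$, with $\mathcal M_0^\gamma(D,F)=\gamma(D\cap F)$. Carrying the factor $\mathbb 1_E(t)\mathbb 1_F(x)$ through the proof gives

$$\mathbb E\{\mathcal L_i(A,E\cap y^{-1}(F))\}=\sum_{j=0}^{\dim M-i}\begin{bmatrix}i+j\\ j\end{bmatrix}(2\pi)^{-j/2}\mathcal L_{i+j}(M,E)\,\mathcal M_j^\gamma(D,F).$$

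### 8.2. The hypotheses

It suffices that the variance equal one on $M$, provided that $(z,\nabla z)$ is nondegenerate there, as it is in [14]. Indeed, dividing by the standard deviation gives a process satisfying our hypotheses near $M$, and leaves $A$ unchanged. It also leaves the curvatures of $M$ and $A$ unchanged. To see this, note that Lemma 5.1 does not use constant variance, and that

$$p_{M,t}(s)=\mathbb E\big\{\mathbb 1_{\{dz\le0\text{ on }K_tM\}}\det(sI-\nabla_X^2z)\,\big|\,\nabla_Xz=0\big\}$$

depends only on the restriction of $z$ to $M$.

Local convexity was used only in Lemma 6.1. For the more general sets considered in [1], the indicators of normal cones are replaced by normal Morse indices, and one would need the analogue of (6.1) for these. We do not pursue this, since the theorem of [14] concerns locally convex sets.

## REFERENCES

[1] Adler, R. J. and Taylor, J. E. (2007). *Random Fields and Geometry*. Springer, New York.

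[2] Azaïs, J.-M. and Wschebor, M. (2009). *Level Sets and Extrema of Random Processes and Fields*. Wiley, Hoboken, NJ.

[3] Bürgisser, P. (2006). Average volume, curvatures, and Euler characteristic of random real algebraic varieties. arXiv:math/0606755.

[4] Ekeland, I. (1974). On the variational principle. *J. Math. Anal. Appl.* **47** 324–353.

[5] Fu, J. H. G. (2024). On the Gaussian kinematic formula of R. Adler and J. Taylor. arXiv:2408.11233.

[6] Goresky, M. and MacPherson, R. (1988). *Stratified Morse Theory*. Springer, Berlin.

[7] Letendre, T. (2016). Expected volume and Euler characteristic of random submanifolds. *J. Funct. Anal.* **270** 3047–3110.

[8] Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015). Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem. *Ann. of Math.* **182** 327–350.

[9] Nicolaescu, L. I. (2014). A stochastic Gauss–Bonnet–Chern formula. arXiv:1408.5746.

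[10] Pistolato, F. and Stecconi, M. (2024). Expected Lipschitz–Killing curvatures for spin random fields and other non-isotropic fields. arXiv:2406.04850.

[11] Stecconi, M. (2021). Kac–Rice formula for transverse intersections. arXiv:2103.10853.

[12] Taylor, J. E. (2006). A Gaussian kinematic formula. *Ann. Probab.* **34** 122–158.

[13] Taylor, J. E. and Adler, R. J. (2003). Euler characteristics for Gaussian fields on manifolds. *Ann. Probab.* **31** 533–563.

[14] Taylor, J. E. and Adler, R. J. (2009). Gaussian processes, kinematic formulae and Poincaré's limit. *Ann. Probab.* **37** 1459–1482.

[15] Vitale, R. A. (2010). Convex bodies and Gaussian processes. *Image Anal. Stereol.* **29** 13–18.
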